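\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{as}[thm]{ASSUMPTION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\Tan}{Tan}

\title{A Short Convergence Proof for the Blob Method for Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
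\subjclass[2020]{35Q35, 35K65, 49Q22, 65M12}
\keywords{Blob method, porous medium equation, Wasserstein gradient flow, nonlocal-to-local limit}

\begin{document}

\begin{abstract}
The blob method of Carrillo, Craig, and Patacchini replaces the internal energy of a diffusion equation by a nonlocal energy that is finite on sums of Dirac masses. Their main theorem states that, for exponents $m\geq2$, the gradient flows of the nonlocal energies converge to that of the local energy, provided the mollified densities converge strongly and a nonlocal $BV$ norm stays bounded. We give a short proof by passing to the limit directly in the equation. It rests on one identity for the mollifier and one $L^m$ estimate in terms of the nonlocal energy. The proof covers the same mollifiers and potentials, and it needs neither the $BV$ bound nor the convergence of the initial energies. We also shorten the proofs of the $\Gamma$-convergence of the energies and of the convergence of the particle scheme.
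\end{abstract}

\maketitle

\section{Introduction}

Many models of diffusion and aggregation describe a probability density $\mu$ on $\Rd$ that evolves by
\begin{equation}\label{pde}
\partial_t\mu=\underbrace{\nabla\cdot(\mu\nabla V)}_{\text{drift}}+\underbrace{\nabla\cdot(\mu\,\nabla W*\mu)}_{\text{interaction}}+\underbrace{\Delta\mu^m\vphantom{(\nabla)}}_{\text{diffusion}},\qquad m\geq1.
\end{equation}
This equation is the gradient flow, in the quadratic Wasserstein metric \cite{JKO,Otto,AGS}, of
\begin{equation}\label{energy}
\E^m(\mu)=\int V\,d\mu+\frac12\int W*\mu\,d\mu+\F^m(\mu),\qquad \F^m(\mu)=\int F_m(\mu)\,d\mu .
\end{equation}
Here $F_1(s)=\log s$, $F_m(s)=s^{m-1}/(m-1)$ for $m>1$, and $\F^m(\mu)=+\infty$ if $\mu$ has no density. To approximate \eqref{pde} by deterministic particles, Carrillo, Craig, and Patacchini \cite{CCP} take a mollifier $\varphi_\e=\zeta_\e*\zeta_\e$ and replace $\F^m$ in \eqref{energy} by
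\begin{equation}\label{regenergy}
\F^m_\e(\mu)=\int F_m(\varphi_\e*\mu)\,d\mu .
\end{equation}
We write $\E^m_\e$ for the resulting energy. Its gradient flow, started from a sum of Dirac masses, is a system of ordinary differential equations, called the \emph{blob method}.

The main theorem of that paper, \cite[Theorem 5.8]{CCP}, concerns $m\geq2$. (We use the numbering of the arXiv version.) It states that gradient flows $\mu_\e$ of $\E^m_\e$ converge to the gradient flow of $\E^m$ under three hypotheses: the initial data are well prepared, a nonlocal $BV$ norm of $\mu_\e$ is bounded, and $\zeta_\e*\mu_\e$ is bounded in $L^m$ and converges strongly in $L^m_\loc$. The proof follows the scheme of Sandier and Serfaty \cite{SaSe,Serfaty}. It therefore requires lower bounds in the limit for the energies, the metric derivatives, and the slopes. These rely on two mollifier exchange lemmas, the Banach--Saks theorem, the convergence theory of maps with respect to varying measures, and the semiconvexity and subdifferential calculus of $\E^m_\e$.

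For $m=2$ the approximation goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}, and it was developed further by Burger and Esposito \cite{BE} and by Craig, Elamvazhuthi, Haberland, and Turanova \cite{CEHT}. For other exponents, later work has concentrated on the energy $\F^m(\zeta_\e*\mu)$ and its variants. Carrillo, Esposito, and Wu \cite{CEW} proved convergence of its gradient flows without a $BV$ hypothesis, using an entropy estimate for compactness; see also Craig, Jacobs, and Turanova \cite{CJT}. Particle limits for it were recently obtained by Kim and Park \cite{KP} and, in discrete time, by Deng, Gangbo, and Wang \cite{DGW}. That energy agrees with \eqref{regenergy} only when $m=2$, so these results do not contain \cite[Theorem 5.8]{CCP}. For $m>2$ we know of no proof of that theorem other than the original one.

The purpose of this paper is to give a shorter proof, which also needs fewer hypotheses; see Theorem \ref{main}. We pass to the limit in the weak form of the equation, as \cite{LMG,BE,CEW} do for their models. The only difficult term is the derivative of $\F^m_\e$ along a vector field $f$, which we write as
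\[
\int(\varphi_\e*\mu)^{m-2}(x)\left[\int(f(x)-f(y))\cdot\nabla\varphi_\e(x-y)\,d\mu(y)\right]d\mu(x).
\]
This is the classical virial form of the pressure (see \cite{MS} for a recent use), and the bracket is a commutator of DiPerna--Lions type \cite{DL}. As in \cite{LMG,CCP}, we exploit the factorization $\varphi=\zeta*\zeta$. It shows that the bracket equals $-(\varphi_\e*\mu)\nabla\cdot f$ up to an error governed by $\e\nabla(\zeta_\e*\mu)$. Because of the factor $\e$, no gradient bound is required: this quantity tends to zero whenever the energy is bounded and $\zeta_\e*\mu$ converges strongly. None of the tools of \cite{CCP} listed above is needed, and no result of that paper is invoked. The general facts about the Wasserstein space that we use are stated in Section \ref{sec:OT}.

Section \ref{sec:prelim} contains the mollifier identity and the background on gradient flows, and Section \ref{sec:energies} contains the $L^m$ estimate. Section \ref{sec:gamma}, which is not used elsewhere, gives a short proof of the other principal result of \cite{CCP}, the $\Gamma$-convergence of $\F^m_\e$. We prove the main theorem in Section \ref{sec:flows} and apply it to the particle scheme in Section \ref{sec:particles}. Two routine verifications are placed in Appendix \ref{app}.

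Like the original, our theorem assumes the strong convergence of $\zeta_\e*\mu_\e$. Remark \ref{example} shows that the particle scheme can fail to converge without it, even for well-prepared data. The assumption is verified in \cite[Corollary 5.9]{CCP} for $m=2$, potentials with bounded Hessians, and data of bounded entropy. We do not address its verification for $m>2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $\P(\Rd)$ for the Borel probability measures, $M_2(\mu)=\int|x|^2d\mu$, and $\P_2(\Rd)=\{M_2<\infty\}$. The symbol $\wsto$ denotes convergence against bounded continuous functions, and $W_p$ is the $p$-Wasserstein distance. A measure with a density is identified with that density. The ball $B_R$ is centered at the origin, and $\|\cdot\|_p$ is the norm of $L^p(\Rd)$. For any function $k$ we set $k_\e=\e^{-d}k(\cdot/\e)$, so that $(k*l)_\e=k_\e*l_\e$. The parameter $\e\in(0,1]$ may tend to zero along a sequence, and constants $C$ never depend on it.

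\subsection{Convolution of measures}
Our mollifiers are exactly those of \cite[Assumption 2.1]{CCP}.

\begin{as}[mollifier]\label{as:moll}
We have $\varphi=\zeta*\zeta$ for an even probability density $\zeta\in C^2(\Rd)$ such that $\zeta(z)\leq C|z|^{-q}$ and $|\nabla\zeta(z)|\leq C|z|^{-q'}$, with $q>d+1$ and $q'>d$.
\end{as}

A single integrable function will control all our kernels. Fix $\alpha\in(0,1]$ with $2\alpha\leq\min(q-d-1,q'-d)$, and let
\[
\omega(z)=(1+|z|)^{-d-\alpha}.
\]
Then
\begin{gather}
(1+|z|)\zeta(z)+|\nabla\zeta(z)|\leq C(1+|z|)^{-\alpha}\omega(z),\label{major}\\
\omega(z+y)\leq(1+|y|)^{d+\alpha}\omega(z),\qquad\text{and}\qquad \omega_\e\leq\e^\alpha\ \text{ outside }B_1.\label{omega}
\end{gather}

\begin{lem}[mollifier identity]\label{lem:kernel}
For $1\leq i,j\leq d$,
\begin{equation}\label{identity}
z_j\partial_i\varphi=-\delta_{ij}\varphi+2(z_j\zeta)*\partial_i\zeta .
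\end{equation}
Moreover, $\varphi+|z|^{1+\alpha}|\nabla\varphi|\leq C\,\omega*\omega$.
\end{lem}

\begin{proof}
Writing $z_j=y_j+(z-y)_j$ in $z_j\int\zeta(y)\zeta(z-y)\,dy$ gives $z_j\varphi=2(z_j\zeta)*\zeta$. Differentiating in $z_i$ gives \eqref{identity}. By \eqref{major} and the inequality $1+|z|\leq(1+|y|)(1+|z-y|)$, both $\zeta*\zeta$ and $|(z_j\zeta)*\partial_i\zeta|$ are at most $C(1+|z|)^{-\alpha}\omega*\omega$. The bound follows.
\end{proof}

\subsection{Optimal transport and gradient flows}\label{sec:OT}
For $\mu\in\P_2(\Rd)$, let $\Tan_\mu$ be the closure of $\{\nabla\psi:\psi\in C_c^\infty(\Rd)\}$ in $L^2(\mu;\Rd)$, and let $\Pi_\mu$ be the orthogonal projection onto it. Let $\Gamma_{\rm o}(\mu,\nu)$ be the set of optimal plans for $W_2$. We use the same notion of gradient flow as \cite{CCP}.

\begin{defi}[subdifferential and gradient flow]\label{def:gf}
Let $\G\colon\P_2(\Rd)\to(-\infty,\infty]$ and $\G(\mu)<\infty$. A field $\xi\in L^2(\mu;\Rd)$ belongs to $\partial\G(\mu)$ if
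\[
\G(\nu)-\G(\mu)\geq\inf_{\gamma\in\Gamma_{\rm o}(\mu,\nu)}\int\xi(x)\cdot(y-x)\,d\gamma(x,y)+o(W_2(\mu,\nu)).
\]
A curve $\mu\in AC^2([0,T];\P_2(\Rd))$ is a \emph{gradient flow} of $\G$ if it has a velocity $v$ with $-v(t)\in\partial\G(\mu(t))\cap\Tan_{\mu(t)}$ for almost every $t$. By a \emph{velocity} we mean a field such that $\partial_t\mu+\nabla\cdot(v\mu)=0$ in distributions.
\end{defi}

We need three standard facts.
\begin{enumerate}[(F1)]
\item A weakly continuous curve $\mu\colon[0,T]\to\P_2(\Rd)$ is in $AC^2$ if and only if it has a velocity $v$ with $\int_0^T\|v(t)\|^2_{L^2(\mu(t))}dt<\infty$. In that case $W_2(\mu(s),\mu(t))\leq\int_s^t\|v(r)\|_{L^2(\mu(r))}dr$ for $s\leq t$. The field $\bar v(t)=\Pi_{\mu(t)}v(t)$ is the unique velocity with values in $\Tan_{\mu(t)}$, and for almost every $t$,
\[
W_2\big(\mu(t+s),(\id+s\bar v(t))_\#\mu(t)\big)=o(s)\quad\text{as }s\to0 .
\]
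See \cite[Theorem 8.3.1, Propositions 8.4.5 and 8.4.6]{AGS}.
\item If $\mu,\nu\in\P_2(\Rd)$ and $\mu$ has a density, the optimal plan is unique and is induced by a map $S$ with $S-\id\in\Tan_\mu$. See \cite[Theorem 6.2.4 and Section 8.5]{AGS}.
\item If $m>1$, $\mu\in\P_2(\Rd)\cap L^m(\Rd)$, and $\nabla\mu^m=\eta\mu$ in distributions with $\eta\in L^2(\mu;\Rd)$, then $\eta\in\partial\F^m(\mu)$. See \cite[Theorem 10.4.6]{AGS}.
\end{enumerate}

\section{Regularized internal energies}\label{sec:energies}

Although $\F^m_\e(\mu)$ is an integral against $\mu$, which may be singular, it controls Lebesgue norms of mollifications of $\mu$. This lets us estimate integrals against $\mu$ by Lebesgue integrals.

\begin{prop}[$L^m$ estimate]\label{prop:Lm}
Let $m\geq2$, and let $\mu\in\P(\Rd)$ satisfy $\F^m_\e(\mu)\leq A$. There is $C=C(A,m,d,\zeta)$ such that, for every measurable $h$ and every $R>0$,
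\begin{align}
\|\omega_\e*\mu\|_m&\leq C,\label{Lm}\\
\big\|\omega_\e*|h|\big\|_{L^{m-1}(\mu)}&\leq C\|h\|_m,\label{transfer}\\
\big\|1_{B_R}\,(\omega_\e*|h|)\big\|_{L^{m-1}(\mu)}&\leq C\|h\|_{L^m(B_{R+1})}+\e^\alpha\|h\|_1.\label{local}
\end{align}
\end{prop}

\begin{proof}
Since $\varphi(0)=\int\zeta^2>0$, there are $c,r>0$ with $\varphi\geq c$ on $B_{2r}$. Let $\chi=1_{B_r}$. If $|x-y|<r\e$, then $c\,\chi_\e*\mu(x)\leq\varphi_\e*\mu(y)$. Hence
\[
\int(\chi_\e*\mu)^m\,dx=\iint\chi_\e(x-y)\,(\chi_\e*\mu)^{m-1}(x)\,dx\,d\mu(y)\leq C\int(\varphi_\e*\mu)^{m-1}d\mu\leq C.
\]
By \eqref{omega} we have $\omega\leq C\,\omega*\chi$, so Young's inequality gives \eqref{Lm}. Next, by the inequalities of Jensen and H\"older,
\[
\int(\omega_\e*|h|)^{m-1}d\mu\leq C\int|h|^{m-1}\,(\omega_\e*\mu)\,dx\leq C\|h\|_m^{m-1}\|\omega_\e*\mu\|_m,
\]
which gives \eqref{transfer}. For \eqref{local}, apply \eqref{transfer} to $h1_{B_{R+1}}$. By \eqref{omega}, the rest of $h$ contributes at most $\e^\alpha\|h\|_1$ at each point of $B_R$.
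\end{proof}

We also need the derivative of the energy along a vector field. For $m\geq2$ and $f\in L^2(\mu;\Rd)$,
\[
\F^m_\e((\id+sf)_\#\mu)=\int F_m\left(\int\varphi_\e\big(x-y+s(f(x)-f(y))\big)\,d\mu(y)\right)d\mu(x).
\]
The functions $\varphi_\e$ and $\nabla\varphi_\e$ are bounded and continuous, and $F_m\in C^1([0,\infty))$. By dominated convergence, the derivative at $s=0$ exists and equals
\begin{equation}\label{D}
\D_\e(\mu;f):=\int(\varphi_\e*\mu)^{m-2}\,G_\e\,d\mu,\qquad G_\e(x):=\int(f(x)-f(y))\cdot\nabla\varphi_\e(x-y)\,d\mu(y).
\end{equation}

\section{$\Gamma$-convergence of regularized internal energies}\label{sec:gamma}

The next statement is \cite[Theorem 4.1]{CCP}, with a moment bound added when $m=1$; see Remark \ref{rem:m1}. For $m\leq2$, the proof of the lower bound is the one given there. For $m>2$, a symmetrization replaces the mollifier exchange lemma and the Banach--Saks theorem.

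\begin{thm}[$\Gamma$-convergence]\label{thm:gamma}
Let $m\geq1$ and $\mu_\e,\mu\in\P(\Rd)$. If $m=1$, suppose that these measures have uniformly bounded second moments.
\begin{enumerate}[(i)]
\item If $\mu_\e\wsto\mu$, then $\liminf_{\e\to0}\F^m_\e(\mu_\e)\geq\F^m(\mu)$.
\item For every $\e$, we have $\F^m_\e(\mu)\leq\F^m(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (ii) we may assume $\F^m(\mu)<\infty$. If $m>1$, then $\int(\varphi_\e*\mu)^{m-1}d\mu\leq\|\varphi_\e*\mu\|_m^{m-1}\|\mu\|_m\leq\|\mu\|_m^m$. If $m=1$, integrate $\log s\leq s-1$, with $s=(\varphi_\e*\mu)/\mu$, against $\mu$.

For (i), recall that when $m>1$ the duality between $L^m$ and $L^{m/(m-1)}$ gives
\begin{equation}\label{dual}
\F^m(\mu)=\sup_{0\leq g\in C_c(\Rd)}\left\{\frac m{m-1}\int g^{m-1}d\mu-\int g^m\,dx\right\}.
\end{equation}
Suppose $m\leq2$. Then $F_m$ is concave, so $F_m(\varphi_\e*\mu_\e)\geq\zeta_\e*F_m(\zeta_\e*\mu_\e)$, and hence $\F^m_\e(\mu_\e)\geq\F^m(\zeta_\e*\mu_\e)$. Also $\zeta_\e*\mu_\e\wsto\mu$. For $m>1$ we conclude by \eqref{dual}. For $m=1$, the quantity $\F^1(\nu)+\int|x|^{1/2}d\nu$ is, up to a constant, the relative entropy of $\nu$ with respect to the probability density $ce^{-|x|^{1/2}}$. It is therefore weakly lower semicontinuous \cite[Lemma 9.4.3]{AGS}. The added integral converges along $\zeta_\e*\mu_\e$, whose first moments are bounded, and (i) follows.

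Suppose $m>2$. Fix $0\leq g\in C_c(\Rd)$ and let $h=g^{(m-2)/2}$. Convexity gives $F_m(s)\geq h^2s-\frac{m-2}{m-1}g^{m-1}$ for all $s\geq0$. Since $\varphi_\e$ is even and nonnegative, two uses of $a^2+b^2\geq2ab$ give
\begin{align*}
\int h^2\,(\varphi_\e*\mu_\e)\,d\mu_\e&\geq\iint h(x)h(y)\varphi_\e(x-y)\,d\mu_\e(x)\,d\mu_\e(y)\\
&=\|\zeta_\e*(h\mu_\e)\|_2^2\geq2\int h\,\big(\zeta_\e*(hg)\big)\,d\mu_\e-\int g^m\,dx.
\end{align*}
The right side tends to $2\int g^{m-1}d\mu-\int g^mdx$, because $\zeta_\e*(hg)\to hg$ uniformly. Thus $\liminf_{\e\to0}\F^m_\e(\mu_\e)$ is at least the expression in braces in \eqref{dual}.
\end{proof}

\begin{remark}[moments when $m=1$]\label{rem:m1}
In \cite[Theorem 4.1]{CCP} the second moments are only assumed finite, and then (i) fails for $m=1$. Take a bounded, compactly supported density $\mu$, and let $\mu_\e=(1-\e)\mu+\e\nu_\e$, where $\nu_\e$ is uniform on a ball of volume $e^{1/\e^2}$ disjoint from the support of $\mu$. Then $\mu_\e\wsto\mu$, while (ii) gives $\F^1_\e(\mu_\e)\leq\F^1(\mu_\e)=-1/\e+O(1)$.
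\end{remark}

\section{Convergence of gradient flows}\label{sec:flows}

From now on $m\geq2$, and the potentials satisfy the following part of \cite[Assumption 5.1]{CCP}.

\begin{as}[potentials]\label{as:VW}
The functions $V,W\in C^1(\Rd)$ are semiconvex, $W$ is even, and $|V(x)|+|W(x)|\leq C(1+|x|^2)$.
\end{as}

A convex $C^1$ function $U$ satisfies $\nabla U(x)\cdot y\leq U(x+y)-U(x)$. Taking $|y|=1+|x|$, we see that Assumption \ref{as:VW} implies
\begin{equation}\label{growth}
|\nabla V(x)|+|\nabla W(x)|\leq C(1+|x|).
\end{equation}
We abbreviate $b[\mu]=\nabla V+\nabla W*\mu$. The energy $\E^m$ is semiconvex along geodesics \cite{McCann}, so it has at most one gradient flow with a given initial datum \cite[Theorem 11.1.4]{AGS}.

The next proposition translates between Definition \ref{def:gf} and the equations. It involves no limit in $\e$, and its proof is in Appendix \ref{app}.

\begin{prop}[weak formulations]\label{prop:weak}
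\leavevmode
\begin{enumerate}[(i)]
\item Let $\mu_\e\in AC^2([0,T];\P_2(\Rd))$ be a gradient flow of $\E^m_\e$, with velocity $v_\e$ as in Definition \ref{def:gf}. Then $t\mapsto\E^m_\e(\mu_\e(t))$ is absolutely continuous on $[0,T]$, and at almost every time
\begin{gather}
\int f\cdot v_\e\,d\mu_\e=-\D_\e(\mu_\e;f)-\int f\cdot b[\mu_\e]\,d\mu_\e\quad\text{for all }f\in L^2(\mu_\e;\Rd),\label{flux}\\
\frac d{dt}\E^m_\e(\mu_\e)=-\|v_\e\|^2_{L^2(\mu_\e)}.\label{dissip}
\end{gather}
\item If $\mu\in\P_2(\Rd)\cap L^m(\Rd)$ and $v\in L^2(\mu;\Rd)$ satisfy $-v\mu=\nabla\mu^m+b[\mu]\mu$ in distributions, then $-\Pi_\mu v\in\partial\E^m(\mu)$.
\end{enumerate}
\end{prop}

The heart of the proof is the following lemma, in which time plays no role.

\begin{lem}[convergence of the pressure]\label{lem:pressure}
Let $\mu_\e\in\P(\Rd)$ satisfy $\F^m_\e(\mu_\e)\leq A$, and let $f\in C_c^\infty(\Rd;\Rd)$. Then $|\D_\e(\mu_\e;f)|\leq C\|f\|_{C^2}$ with $C=C(A,m,d,\zeta)$. If in addition $\mu_\e\wsto\mu$ and $\zeta_\e*\mu_\e\to\mu$ in $L^m_\loc(\Rd)$, then
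\[
\lim_{\e\to0}\D_\e(\mu_\e;f)=-\int\mu^m\,\nabla\cdot f\,dx.
\]
\end{lem}

\begin{proof}
We may assume that $\|f\|_{C^2}\leq1$ and that $f$ is supported in $B_R$. Write $u_\e=\zeta_\e*\mu_\e$ and $w_\e=\varphi_\e*\mu_\e=\zeta_\e*u_\e$.

\emph{Step 1: the commutator.} In the definition \eqref{D} of $G_\e$, substitute
\[
f(x)-f(y)=Df(x)(x-y)+O(|x-y|^{1+\alpha}),
\]
which holds uniformly in $x,y\in\Rd$. Apply the identity of Lemma \ref{lem:kernel} to the linear term and its bound to the remainder. Since $(\partial_i\zeta)_\e*\mu_\e=\e\partial_iu_\e$ and $|z_j\zeta|\leq C\omega$, we obtain
\[
|G_\e+w_\e\nabla\cdot f|\leq C\,1_{B_R}\,(\omega_\e*|\e\nabla u_\e|)+C\e^\alpha\,\omega_\e*(\omega_\e*\mu_\e).
\]
We estimate the right side in $L^{m-1}(\mu_\e)$. For the first term we use \eqref{local} and $\|\e\nabla u_\e\|_1\leq\|\nabla\zeta\|_1$. For the second we use \eqref{transfer} and \eqref{Lm}. As $\int w_\e^{m-1}d\mu_\e\leq(m-1)A$, H\"older's inequality gives
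\begin{equation}\label{consistency}
\left|\D_\e(\mu_\e;f)+\int w_\e^{m-1}\,\nabla\cdot f\,d\mu_\e\right|\leq C\|\e\nabla u_\e\|_{L^m(B_{R+1})}+C\e^\alpha .
\end{equation}
Since $|\e\nabla u_\e|\leq C\,\omega_\e*\mu_\e$, the first claim follows from \eqref{Lm}.

\emph{Step 2: the right side of \eqref{consistency} tends to zero.} Given $\delta>0$, there is $s\in(0,1)$ such that
\[
\left|\partial_i\zeta(z)-\frac{\zeta(z+se_i)-\zeta(z)}s\right|\leq\delta\,\omega(z)\quad\text{for all }z\in\Rd .
\]
Indeed, the left side tends to zero locally uniformly as $s\to0$. By \eqref{major} and the mean value theorem, it is also at most $C(1+|z|)^{-\alpha}\omega(z)$, uniformly in $s$. Rescaling and convolving with $\mu_\e$, we find
\[
|\e\partial_iu_\e|\leq s^{-1}|u_\e(\cdot+\e se_i)-u_\e|+\delta\,\omega_\e*\mu_\e .
\]
The first term on the right tends to zero in $L^m_\loc$, because $u_\e$ converges in $L^m_\loc$. The second has $L^m$ norm at most $C\delta$ by \eqref{Lm}. Hence $\e\nabla u_\e\to0$ in $L^m_\loc$.

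\emph{Step 3: the main term.} It remains to show that $\int\psi\,w_\e^{m-1}d\mu_\e\to\int\psi\mu^mdx$ when $\psi$ is the positive or the negative part of $\nabla\cdot f$. For $g\in C_c(\Rd)$,
\[
|w_\e-g|\leq C\,\omega_\e*|u_\e-g|+\|\zeta_\e*g-g\|_\infty ,
\]
and the last term tends to zero. Also $\|g\|_{L^{m-1}(\psi\mu_\e)}\to\|g\|_{L^{m-1}(\psi\mu)}$, since $\mu_\e\wsto\mu$. The triangle inequality and \eqref{local} therefore give
\[
\limsup_{\e\to0}\Big|\,\|w_\e\|_{L^{m-1}(\psi\mu_\e)}-\|g\|_{L^{m-1}(\psi\mu)}\Big|\leq C\|\mu-g\|_{L^m(B_{R+1})}.
\]
Now let $g\to\mu$ in $L^m(B_{R+1})$. By H\"older's inequality $\int\psi|g|^{m-1}\mu\,dx\to\int\psi\mu^mdx$, which completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}[convergence of gradient flows]\label{main}
Let $m\geq2$ and $T>0$, and let Assumptions \ref{as:moll} and \ref{as:VW} hold. Let $\mu_\e\in AC^2([0,T];\P_2(\Rd))$ be gradient flows of $\E^m_\e$ such that
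\begin{equation}\tag{H0}\label{H0}
\mu_\e(0)\wsto\mu_0,\qquad\limsup_{\e\to0}M_2(\mu_\e(0))<\infty,\qquad\limsup_{\e\to0}\E^m_\e(\mu_\e(0))<\infty .
\end{equation}
Suppose that, for some $\mu\colon[0,T]\to\P_2(\Rd)$,
\begin{equation}\tag{H1}\label{H1}
\zeta_\e*\mu_\e\to\mu\quad\text{in }L^1([0,T];L^m_\loc(\Rd)).
\end{equation}
Then, after a change on a null set of times, $\mu$ belongs to $AC^2([0,T];\P_2(\Rd))$ and is the gradient flow of $\E^m$ with initial datum $\mu_0$. Moreover, $\sup_{t\in[0,T]}W_1(\mu_\e(t),\mu(t))\to0$. In particular, $\mu_\e(t)\wsto\mu(t)$ for every $t\in[0,T]$.
\end{thm}

\begin{proof}
\emph{Step 1: bounds and compactness.} Since $V$ and $W$ grow at most quadratically, there is $\Lambda>0$, independent of $\e$, such that
\[
H_\e:=\E^m_\e(\mu_\e)+\Lambda\big(1+M_2(\mu_\e)\big)\geq\F^m_\e(\mu_\e)+M_2(\mu_\e).
\]
By \eqref{dissip}, (F1), and the identity $M_2^{1/2}=W_2(\cdot,\delta_0)$,
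\[
H_\e'\leq-\|v_\e\|_{L^2(\mu_\e)}^2+2\Lambda M_2(\mu_\e)^{1/2}\|v_\e\|_{L^2(\mu_\e)}\leq-\tfrac12\|v_\e\|_{L^2(\mu_\e)}^2+2\Lambda^2H_\e .
\]
Gronwall's inequality and \eqref{H0} give a constant $A$ such that, for all small $\e$,
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\big(\F^m_\e(\mu_\e(t))+M_2(\mu_\e(t))\big)+\int_0^T\|v_\e\|^2_{L^2(\mu_\e)}\,dt\leq A .
\end{equation}
So the curves $\mu_\e$ are uniformly $\frac12$-H\"older continuous and take values in the $W_1$-compact set $\{M_2\leq A\}$. By the Arzel\`a--Ascoli theorem, every sequence $\e\to0$ has a subsequence along which they converge uniformly in $W_1$. Since $W_1(\zeta_\e*\mu_\e,\mu_\e)\leq\e\int|z|\zeta\,dz$, hypothesis \eqref{H1} shows that each limit curve equals $\mu$ at almost every time. There is only one continuous curve with this property, and we call it $\mu$ from now on. Thus the whole family converges to $\mu$, and $\mu(0)=\mu_0$.

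\emph{Step 2: the limit of the fluxes.} By \eqref{H1}, we can choose a sequence $\e\to0$ along which $\zeta_\e*\mu_\e(t)\to\mu(t)$ in $L^m_\loc$ for almost every $t$. At these times $\mu(t)\in L^m(\Rd)$, by \eqref{Lm}. Let $f\in C_c^\infty((0,T)\times\Rd;\Rd)$ and integrate \eqref{flux} in time. The term $\D_\e$ converges by Lemma \ref{lem:pressure} and dominated convergence. The term containing $b$ converges by Step 1, because $\nabla V$ and $\nabla W$ are continuous and satisfy \eqref{growth}. Hence
\begin{equation}\label{limflux}
\int_0^T\!\!\int f\cdot v_\e\,d\mu_\e\,dt\longrightarrow L(f):=\int_0^T\!\!\int\big(\mu^m\,\nabla\cdot f-f\cdot b[\mu]\,\mu\big)\,dx\,dt .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{apriori}, \eqref{limflux}, and the Cauchy--Schwarz inequality, $|L(f)|^2\leq A\int_0^T\!\int|f|^2d\mu\,dt$. The Riesz representation theorem gives a field $v\in L^2(d\mu\,dt;\Rd)$ with $L(f)=\int_0^T\!\int f\cdot v\,d\mu\,dt$ for all $f$. In other words,
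\[
-v\mu=\nabla\mu^m+b[\mu]\mu\quad\text{in distributions on $\Rd$, for almost every }t .
\]
By \eqref{limflux}, $v_\e\mu_\e\to v\mu$ in distributions, so $\partial_t\mu+\nabla\cdot(v\mu)=0$. By (F1), $\mu$ is in $AC^2([0,T];\P_2(\Rd))$ and has the tangent velocity $\Pi_\mu v$. By Proposition \ref{prop:weak}(ii), $-\Pi_\mu v\in\partial\E^m(\mu)$ at almost every time. So $\mu$ is the gradient flow of $\E^m$.
\end{proof}

\begin{remark}[comparison with the original statement]
Theorem \ref{main} contains \cite[Theorem 5.8]{CCP}. Hypothesis (A0) there is \eqref{H0} together with $\E^m_\e(\mu_\e(0))\to\E^m(\mu_0)<\infty$. Hypothesis (A2) there is \eqref{H1} together with a bound on $\int_0^T\|\zeta_\e*\mu_\e\|_m^m\,dt$; for small $\e$ this bound is automatic, by \eqref{Lm} and \eqref{apriori}. Hypothesis (A1), the nonlocal $BV$ bound, is not used.
\end{remark}

\section{Convergence of the numerical method}\label{sec:particles}

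Let $\mu_0\in L^m(\Rd)$ be a compactly supported probability density, and let $h=h(\e)>0$. For $i\in\mathbb Z^d$, let $m_i$ be the mass that $\mu_0$ gives to the cube $Q_i$ of side $h$ centered at $ih$, and discard the indices with $m_i=0$. The blob method sets $\mu_\e(t)=\sum_im_i\delta_{X_i(t)}$, where $X_i(0)=ih$ and
\begin{equation}\label{ode}
\dot X_i=-b[\mu_\e](X_i)-\sum_jm_j\big(w_i^{m-2}+w_j^{m-2}\big)\nabla\varphi_\e(X_i-X_j),\qquad w_i=\varphi_\e*\mu_\e(X_i).
\end{equation}
The following corollary contains \cite[Theorem 6.1]{CCP}, which assumes $h=o(\e)$, (A1), and (A2).

\begin{cor}\label{cor:particles}
Let $m\geq2$, and let Assumptions \ref{as:moll} and \ref{as:VW} hold. If $h=O(\e)$ and the solutions of \eqref{ode} on $[0,T]$ satisfy \eqref{H1}, then the conclusions of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
The system \eqref{ode} reads $m_i\dot X_i=-\nabla_{X_i}\E^m_\e(\sum_jm_j\delta_{X_j})$. With $v_\e(X_i)=\dot X_i$, the chain rule gives the continuity equation, \eqref{flux}, and \eqref{dissip}. These are the only properties of gradient flows used in the proof of Theorem \ref{main}, so it suffices to check \eqref{H0}. We have $\mu_\e(0)=S_\#\mu_0$, where $S=ih$ on $Q_i$ and $|S-\id|\leq C\e$. This gives the weak convergence and bounds the second moment and the terms containing $V$ and $W$. By Lemma \ref{lem:kernel} and \eqref{omega}, $\varphi_\e(S(x)-S(y))\leq C(\omega_\e*\omega_\e)(x-y)$. Therefore
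\[
\F^m_\e(\mu_\e(0))\leq C\int(\omega_\e*\omega_\e*\mu_0)^{m-1}\mu_0\,dx\leq C\|\mu_0\|_m^m.\qedhere
\]
\end{proof}

\begin{remark}[role of strong convergence]\label{example}
When each particle has boundedly many neighbors, one does not in general expect the pressure $\mu^m$; see \cite{Oel} and the discussion in \cite{KP}. This suggests an example showing that \eqref{H1} cannot be omitted, even if the initial energies converge.

Let $d=1$ and $V=W=0$, and let $\zeta$ be the fourfold convolution of $1_{[-1/2,1/2]}$. Then $\varphi$ is supported in $[-4,4]$, is nonincreasing on $[0,\infty)$, and satisfies $\sum_{k\in\mathbb Z}\varphi(k)=1$. Take $\mu_0=1_{[-1/2,1/2]}$ and $h=\e=1/N$ with $N$ odd. Initially $w_i\leq1$, with equality for all but at most eight of the $N$ particles, so $\F^m_\e(\mu_\e(0))\to\F^m(\mu_0)$.

By uniqueness for \eqref{ode}, the particles keep their order. If $X_{i+1}-X_i\geq4\e$, then $\dot X_i\geq0\geq\dot X_{i+1}$. So no gap ever exceeds $4\e$, and every weak limit of $\mu_\e(t)$ is supported in an interval of length $4$. A solution of $\partial_t\mu=\partial_x^2\mu^m$ cannot have this property for all time, since its variance would grow at the rate $2\int\mu^m\geq2\cdot4^{1-m}$. Thus the conclusion of Corollary \ref{cor:particles} fails for large $T$.
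\end{remark}

\appendix
\section{Proofs of preliminary results}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:weak}(i)]
Fix a time at which $\xi=-v_\e$ belongs to $\partial\E^m_\e(\mu)\cap\Tan_\mu$, where $\mu=\mu_\e(t)$. Let $f\in L^2(\mu;\Rd)$ and $\nu_s=(\id+sf)_\#\mu$, so that $W_2(\mu,\nu_s)\leq|s|\|f\|_{L^2(\mu)}$. By \eqref{D}, \eqref{growth}, and the evenness of $W$,
\begin{equation}\label{deriv}
\frac d{ds}\Big|_{s=0}\E^m_\e(\nu_s)=\D_\e(\mu;f)+\int f\cdot b[\mu]\,d\mu .
\end{equation}
It is known that a tangent subgradient can be tested along maps that are not optimal (see \cite{GT}), and we recall the argument. Let $\gamma\in\Gamma_{\rm o}(\mu,\nu_s)$ and $\psi\in C_c^\infty(\Rd)$. Expand $\int\psi\,d(\nu_s-\mu)$ to first order, once along $\gamma$ and once along $\id+sf$, and compare. This gives
\[
\left|\int\xi(x)\cdot(y-x)\,d\gamma-s\int\xi\cdot f\,d\mu\right|\leq2|s|\,\|f\|_{L^2(\mu)}\|\xi-\nabla\psi\|_{L^2(\mu)}+s^2\|D^2\psi\|_\infty\|f\|^2_{L^2(\mu)} .
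\]
Since $\xi\in\Tan_\mu$, the left side is $o(s)$, uniformly in $\gamma$. Definition \ref{def:gf} then gives $\E^m_\e(\nu_s)-\E^m_\e(\mu)\geq s\int\xi\cdot f\,d\mu+o(s)$ for both signs of $s$. So the derivative in \eqref{deriv} equals $\int\xi\cdot f\,d\mu$, which is \eqref{flux}.

Next, $\E^m_\e$ is Lipschitz on bounded subsets of $(\P_2(\Rd),W_2)$. For the terms containing $V$ and $W$, this follows from \eqref{growth}. For $\F^m_\e$, note that $F_m$ is Lipschitz on $[0,\|\varphi_\e\|_\infty]$, and integrate the inequality
\[
|\varphi_\e*\nu(x)-\varphi_\e*\nu'(y)|\leq\|\nabla\varphi_\e\|_\infty\big(|x-y|+W_2(\nu,\nu')\big)
\]
against an optimal plan between $\nu$ and $\nu'$. Hence $t\mapsto\E^m_\e(\mu_\e(t))$ is absolutely continuous. By the Lipschitz bound and the last assertion of (F1), its derivative at almost every $t$ is given by \eqref{deriv} with $f=v_\e(t)$. By \eqref{flux}, this equals $-\|v_\e\|^2_{L^2(\mu_\e)}$.
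\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}(ii)]
By \eqref{growth}, $b[\mu]\in L^2(\mu;\Rd)$, so (F3) gives $-v-b[\mu]\in\partial\F^m(\mu)$. Let $S$ be the optimal map from $\mu$ to $\nu\in\P_2(\Rd)$. Since $V$ and $W$ are semiconvex and $W$ is even, replacing $\mu$ by $\nu$ increases the sum of the first two terms of \eqref{energy} by at least $\int b[\mu]\cdot(S-\id)\,d\mu-CW_2^2(\mu,\nu)$. Adding the two inequalities,
\[
\E^m(\nu)-\E^m(\mu)\geq-\int v\cdot(S-\id)\,d\mu+o(W_2(\mu,\nu)).
\]
By (F2), the integral does not change when $v$ is replaced by $\Pi_\mu v$.
\end{proof}

\end{document}
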